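\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A representation of polylogarithmic size for solutions of perturbed Bessel equations and of general linear differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a representation for the solutions of an arbitrary linear system $y'=A(t)y$ of fixed dimension whose coefficients are analytic and bounded by $\Lambda$. The interval is divided into pieces, and on each piece a fundamental matrix is written as $Pe^{\Phi}$, where $P$ and $\Phi$ are polynomial matrices and $\Phi$ is diagonal. For a defect $\varepsilon$, the number of pieces, the degrees and the number of bit operations are bounded by a power of $\log(\Lambda/\varepsilon)$. Nothing is assumed about the eigenvalues of $A$: turning points may have any multiplicity and may coalesce. For Hermitian and skew-Hermitian $A$ the cost is polynomial in the dimension as well.

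The proof is an induction on the dimension. It uses a cyclic vector, a partition adapted to the zeros of finitely many polynomials, and a splitting lemma proved by contraction in a space of truncated power series.

As a consequence, every well-conditioned boundary value problem for such a system can be solved in polylogarithmic time. The $n$-th eigenvalue of a perturbed Bessel equation with analytic coefficients, or of a system of such equations, can be computed in time polynomial in the number of required digits and in the logarithms of $n$, of the angular momentum and of the size of the coefficients.
\end{abstract}

\section{Introduction}

The subject of this paper is the perturbed Bessel equation with a weight,
\begin{equation}\label{Bessel}
-u''+\left(\frac{l(l+1)}{x^{2}}+q(x)\right)u=\omega^{2}r(x)u,\qquad x\in(0,1],
\end{equation}
where $l\ge-\frac12$ and $r>0$, and more generally the linear system
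\begin{equation}\label{system}
y'=A(t)y,\qquad t\in[-1,1],
\end{equation}
with an $m\times m$ matrix $A$. The coefficients are smooth but large. In \eqref{Bessel} any of $\omega$, $l$, $q$ may be large, in any proportion. The solutions then oscillate or grow on a very short scale, and the work of a conventional solver grows like a power of the size of the coefficients. We ask whether this growth can always be avoided.

For $r\equiv1$ and fixed $l$ and $q$, Kravchenko, Torba and Castillo-P\'erez \cite{KTC} avoided the growth in $\omega$. Extending \cite{KNT}, they expanded the regular solution of \eqref{Bessel} in a Neumann series of Bessel functions whose truncation error is bounded independently of real $\omega$. They also observed that the useful range of $\omega$ shrinks as $l$ grows \cite[Remark 5.2]{KTC}. The series of \cite{KT21} behaves much better, but the constants in its error estimates depend on $l$ and $q$. These series, and their recent versions for other equations \cite{MV,KT26}, compare the equation with an explicitly solvable one. No such comparison equation is available when several parameters are large, or for a general system.

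Our main result is that a fundamental matrix of \eqref{system} can nevertheless always be written piecewise in the form
\begin{equation}\label{form}
Y(t)=P(t)\diag\bigl(e^{\phi_1(t)},\dots,e^{\phi_m(t)}\bigr),
\end{equation}
with polynomials $P$, $\phi_j$ and very few parameters. Let $m$ be fixed, and let $A$ be analytic and bounded by $\Lambda$ in a fixed complex neighbourhood of $[-1,1]$. For any $\varepsilon>0$ we construct a partition of $[-1,1]$ and, on each piece, a matrix \eqref{form} such that
\begin{equation}\label{defect}
|Y'Y^{-1}-A|\le\varepsilon .
\end{equation}
Thus $Y$ solves exactly a system which differs from \eqref{system} by at most $\varepsilon$. The number of pieces, the degrees and the number of bit operations in the construction are at most
\[
\bigl(\log(\Lambda/\varepsilon)\bigr)^{c},
\]
where $c$ depends only on $m$ and on the neighbourhood (Theorem \ref{ThMain} and Corollary \ref{CorAnalytic}). There is no hypothesis on the eigenvalues or the Jordan structure of $A(t)$, and $A$ need not have the form $\omega A_0(t)+A_1(t)$.

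We prove three further results. For Hermitian and skew-Hermitian $A$ the cost is polynomial in $m$ too (Theorem \ref{ThHerm}). In particular, the propagator of an $m$-level quantum system with a polynomial Hamiltonian $H(t)$ can be computed in time polynomial in $m$, $\deg H$, $\log\max|H|$ and the number of digits, with no gap condition. Next, a boundary value problem for \eqref{system} with condition number $\kappa$ can be solved with accuracy $\varepsilon$ in time polynomial in $\log(\Lambda\kappa/\varepsilon)$ (Corollary \ref{CorBVP}). Finally, the $n$-th eigenvalue of \eqref{Bessel}, or of a system of such equations, can be computed to $p$ digits in time polynomial in $p$, $\log n$, $\log(l+2)$ and the logarithm of the size of the coefficients (Theorem \ref{ThEig}).

The closest earlier work is on phase functions. For second order equations without turning points, Bremer and Rokhlin \cite{BR} estimated nonoscillatory phase functions, and Bremer \cite{Bremer18} built on them a solver whose observed cost does not depend on the frequency. Agocs and Barnett \cite{AB} gave another such solver, with an error analysis for its oscillatory steps. Turning points of second order equations are treated in \cite{Bremer23}. Aubry and Bremer \cite{AuB} and Hu and Bremer \cite{HB} developed numerical methods of this kind for higher order equations and for systems. For skew-Hermitian systems there are the exponential adiabatic estimates of Nenciu \cite{Nenciu} and the adiabatic integrators of Jahnke and Lubich \cite{JL}. To our knowledge, the rigorous high-frequency estimates in this literature require separated eigenvalues or turning points of a prescribed type. The fast algorithms for arbitrary equations with polynomial coefficients \cite{vdH} are nearly linear in the number of digits, but they concern a fixed equation. We know of no earlier polylogarithmic bound valid for all systems, or for all Hermitian systems.

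The individual operations in our proof are classical. Shearing and block splitting come from the asymptotic theory of Turrittin and Sibuya; see \cite{Wasow}. Cyclic vectors \cite{Katz} are used for numerical purposes in \cite{HB}, and the way we read off the fast scale from a companion matrix imitates the use of Newton polygons for $p$-adic equations \cite{Kedlaya}. Looking for a slowly varying solution among polynomials is the idea of Levin's method \cite{Levin,AuB}, and adaptive subdivision near stationary points is analysed in \cite{CSB}. What is new is that these operations can be arranged so that their number is controlled for every $A$. After a splitting the blocks have new turning points, which cannot be read off from the eigenvalues of $A$, and the induction has to control these too.

The results are complexity bounds. The exponents produced by the proofs are large, and we report no numerical experiments.

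\section{Representations and their size}

We write $|\cdot|$ for the maximum norm of a vector and for the corresponding matrix norm, and $|\cdot|_2$ for the Euclidean ones. For a matrix power series $F(s)=\sum_k F^{(k)}s^k$ put
\[
\|F\|=\max_i\sum_{j,k}|F^{(k)}_{ij}|,\qquad \pi_NF=\sum_{k<N}F^{(k)}s^k .
\]
Then $\|FG\|\le\|F\|\,\|G\|$, $|F(s)|\le\|F\|$ for $|s|\le1$, and $\|F(c+\ell s)\|\le\|F\|$ if $|c|+|\ell|\le1$. Moreover,
\begin{equation}\label{tail}
|F(s)|\le2^{-N}\|F\|\qquad\text{if }\pi_NF=0\text{ and }|s|\le\tfrac12 .
\end{equation}

\emph{Rational} numbers are elements of $\mathbb Q(i)$. The \emph{length} of such a number is the number of binary digits in the numerators and denominators of its real and imaginary parts. The length of a polynomial matrix is the total length of its coefficients, the zero ones included, so it bounds the dimension and the degree. \emph{Time} means the number of bit operations. We use the standard facts that the following take polynomial time \cite{BPR,Brent}: exact rational linear algebra, determinants of polynomial matrices, and evaluation to a given number of digits of the real roots of a polynomial, of logarithms, and of $e^z$ for $\re z\le0$.

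\begin{definition}
A \emph{representation with defect} $\varepsilon$ of the system $y'=Ay$ on an interval consists of a partition with rational endpoints and, on each piece, rational polynomial matrices $P$ and $\Phi$, with $\Phi$ diagonal and $P$ invertible on the piece, such that $Y=Pe^{\Phi}$ satisfies \eqref{defect} there. It has \emph{size} at most $M$ if the total length of these data is at most $M$ and $|P^{-1}|\le2^M$ on each piece.
\end{definition}

Defects transform in a simple way. If $S$ is invertible, $B=S^{-1}(AS-S')$ and $Y=SZ$, then
\begin{equation}\label{gauge}
Y'Y^{-1}-A=S\,(Z'Z^{-1}-B)\,S^{-1}.
\end{equation}
The substitution $t=c+hs$ replaces $A(t)$ by $hA(c+hs)$ and multiplies defects by $h$.

When the coefficients are not large, Taylor polynomials suffice.

\begin{lemma}\label{LemSlow}
Let $K$, $N$ be positive integers and $\|B\|\le K$. Then $z'=Bz$ has on $[-\frac12,\frac12]$ a representation with $4K$ pieces, $\Phi=0$, $|P^{-1}|\le2$ and defect $4K2^{-N}$. It is computed in time polynomial in $m$, $K$, $N$ from polynomially many digits of the coefficients of $\pi_NB$.
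\end{lemma}

\begin{proof}
Replace $B$ by a rational polynomial of norm at most $K$ within $K2^{-N}$ of $\pi_NB$. By \eqref{tail} this costs a defect $2K2^{-N}$. Divide the interval into pieces of length $\ell=1/(4K)$. On the piece with midpoint $c$ put $B_*(\sigma)=\ell B(c+\ell\sigma)$, $|\sigma|\le\frac12$, so that $\|B_*\|\le\frac14$. By Picard iteration the solution of $Z'=B_*Z$, $Z(0)=I$, satisfies $\|Z-I\|\le\frac13$.

Let $P=\pi_{N+1}Z$. It is computed exactly by the usual recurrence, and $|P^{-1}|\le\frac32$. The series $P'-B_*P=-(1-\pi_N)(B_*P)$ has norm at most $\frac13$. By \eqref{tail} the defect in the variable $\sigma$ is at most $2^{-N-1}$, which is $2K2^{-N}$ in the original variable.
\end{proof}

\section{Splitting of a system and partition of an interval}

Fix a division of the indices $1,\dots,m$ into groups. Let $F_d$ be the corresponding block diagonal part of a matrix $F$, and let $F_o=F-F_d$. Both operations are contractions for $\|\cdot\|$. Let $\mathcal O_N$ be the space of polynomial matrices $X$ of degree less than $N$ with $X_d=0$. In this section $C$ denotes absolute constants.

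\begin{lemma}\label{LemSplit}
Let $B=B_0+W$ be a power series of finite norm, with $B_0$ block diagonal. Suppose that the operator $\mathcal SX=\pi_N[B_0,X]$ is invertible on $\mathcal O_N$ and that, for some $g>0$,
\[
\|\mathcal S^{-1}\|\le1/g,\qquad \|W\|\le g/10,\qquad N\le g/10 .
\]
Then there are rational polynomial matrices $T$ and $D$ of degree less than $N$ such that $D$ is block diagonal, $\|T-I\|\le\frac12$, $\|D-\pi_NB_0\|\le g$, and
\begin{equation}\label{split}
|(T'+TD)T^{-1}-B|\le C2^{-N}(\|B_0\|+g),\qquad |s|\le\tfrac12 .
\end{equation}
They are computed in time polynomial in $m$, $N$ and $\log(\|B_0\|+g)$ from polynomially many digits of $\pi_NB_0$, $\pi_NW$ and $\mathcal S^{-1}$.
\end{lemma}

\begin{proof}
For $X\in\mathcal O_N$ put $T=I+X$ and
\[
\mathcal F(X)=\mathcal S^{-1}\pi_N\bigl(X'-(WT)_o+X(WT)_d\bigr)\in\mathcal O_N .
\]
On $\mathcal O_N$ we have $\|X'\|\le N\|X\|$. Hence on the ball $\|X\|\le\frac14$
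\[
\|\mathcal F(X)\|\le\tfrac1{10}\bigl(\tfrac14+\tfrac54+\tfrac5{16}\bigr)<\tfrac15,
\]
and the Lipschitz constant of $\mathcal F$ is at most $\frac1{10}(1+1+\frac54+\frac14)<\frac12$. Let $X$ be the fixed point, and put $D=\pi_N(B_0+(WT)_d)$ and $E=T'+TD-BT$. Then
\[
\pi_NE=\pi_N\bigl(X'-[B_0,X]-(WT)_o+X(WT)_d\bigr)=0,\qquad \|E\|\le3\|B_0\|+g .
\]
Now \eqref{tail} gives \eqref{split}.

Changing $X$ by at most $2^{-N-2}$ and $D$ by at most $2^{-N}g$ changes $E$ by at most $C2^{-N}(\|B_0\|+g)$, and preserves the stated bounds for $T$ and $D$. Since $\mathcal F$ is a contraction, $O(N)$ iterations with rounding give rational approximations of this accuracy.
\end{proof}

The next lemma produces the intervals on which a system will be close to a constant one.

\begin{lemma}\label{LemPart}
Let a finite family of rational polynomials have total degree at most $n$, $n\ge1$. Let $0<\delta\le\frac12$, $R\ge1$ and $0<h_0\le\frac12$ be rational. Call an interval with midpoint $c$ and length $h$ regular if $Rh\le1$ and
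\begin{equation}\label{regular}
\|f(c+Rhs)-f(c)\|\le\delta|f(c)|
\end{equation}
for every $f$ in the family. Then $[-1,1]$ can be divided by bisections into at most $Cn^2R\delta^{-1}\log(2/h_0)$ intervals of length greater than $h_0/2$, each of which is regular or has length at most $h_0$. The time is polynomial in this bound and in the length of the data.
\end{lemma}

\begin{proof}
The zero polynomial can be ignored. We test \eqref{regular} approximately, so that an interval is accepted only if it is regular, and is certainly accepted if $Rh\le1$ and \eqref{regular} holds with $\delta/2$. A rejected interval is bisected unless its length is at most $h_0$.

Suppose that all zeros $z_j$ of $f$ are at distance at least $4nRh/\delta$ from $c$. Then
\[
\Bigl\|\frac{f(c+Rhs)}{f(c)}-1\Bigr\|=\Bigl\|\prod_j\Bigl(1+\frac{Rhs}{c-z_j}\Bigr)-1\Bigr\|\le e^{\delta/4}-1\le\frac\delta2 .
\]
So in each generation at most $n(8nR/\delta+1)+2R$ intervals are rejected. There are at most $1+\log_2(2/h_0)$ generations.
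\end{proof}

Note that a nonzero polynomial satisfying \eqref{regular} has $f(c)\ne0$, and $|f|\ge|f(c)|/2$ in the disc $|t-c|\le Rh$.

\section{Representation of the fundamental matrix}

We can now prove the main theorem.

\begin{theorem}\label{ThMain}
For every $m$ there are a constant $c_m$ and an algorithm with the following property. Let $A$ be a rational polynomial $m\times m$ matrix, let $p$ be a positive integer, and let $L$ be the sum of $p$ and the length of $A$. The algorithm constructs a representation of \eqref{system} with defect $2^{-p}$. Its size and the time of its construction are at most $L^{c_m}$.
\end{theorem}

\begin{proof}
We use induction on $m$. In this proof $C$ denotes constants depending only on $m$, and a quantity is called \emph{moderate} if it is bounded by a polynomial in $L$ depending only on $m$.

The scalar term $\frac1m(\tr A)I$ can be removed from $A$, its antiderivative being added to $\Phi$ afterwards. This settles the case $m=1$. Let $m\ge2$ and $\tr A=0$.

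\emph{Step 1. A finite table depending only on $m$.} Let $\mathcal C(\beta_1,\dots,\beta_m)$ be the companion matrix with ones below the diagonal and last column $(\beta_m,\dots,\beta_1)^{T}$. Its characteristic polynomial is $\xi^m-\beta_1\xi^{m-1}-\dots-\beta_m$. Let $\mathcal K$ be the compact set of such matrices with
\begin{equation}\label{compact}
\tfrac12\le\max_j|\beta_j|^{1/j}\le1,\qquad|\beta_1|\le\tfrac14 .
\end{equation}
Every $Q\in\mathcal K$ has at least two distinct eigenvalues. Otherwise its only eigenvalue would be $\beta_1/m$, and $|\beta_j|=\binom mj|\beta_1/m|^j\le4^{-j}$ for all $j$, contrary to \eqref{compact}.

Thus $Q$ is similar to a block diagonal matrix with two blocks whose spectra are disjoint. The commutator with that matrix is invertible on the off-diagonal blocks. By approximation we find a rational invertible $U$, a rational block diagonal $\Gamma$ with two nonempty blocks, and a rational $\gamma\in(0,1)$ such that
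\begin{equation}\label{table}
|U^{-1}QU-\Gamma|<\gamma/40
\end{equation}
and $\|[\Gamma,X]\|\ge\gamma\|X\|$ for all polynomial matrices $X$ with $X_d=0$. Condition \eqref{table} is open in $Q$. Hence finitely many triples $(U,\Gamma,\gamma)$ serve all $Q\in\mathcal K$. We fix this list as a part of the algorithm. Let $\gamma_0$ be the least of its numbers $\gamma$. Fix a rational $\delta\in(0,\frac14]$ such that $4\delta|U|\,|U^{-1}|\le\gamma/20$ for every triple in the list.

\emph{Step 2. A cyclic vector.} Put $\nabla v=Av-v'$. The vector $(\nabla^jv)(0)$ is the sum of $(-1)^jv^{(j)}(0)$ and of terms containing lower derivatives of $v$. So we can find recursively a polynomial vector $v$ of degree less than $m$ for which the matrix
\[
V=(v,\nabla v,\dots,\nabla^{m-1}v)
\]
satisfies $V(0)=I$. Then $\Delta=\det V$ is a nonzero polynomial, and by Cramer's rule
\[
\nabla^mv=\sum_{j=1}^m\frac{b_j}{\Delta}\,\nabla^{m-j}v
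\]
with polynomials $b_j$. All these polynomials are rational, have moderate length, and are computed exactly. We have $V^{-1}(AV-V')=\mathcal C(b_1/\Delta,\dots,b_m/\Delta)$. Taking traces gives
\begin{equation}\label{trace}
b_1=-\Delta' .
\end{equation}

\emph{Step 3. Partition and shearing.} Choose a power of two $h_0\le\frac12$, with $\log(1/h_0)$ moderate, such that $h_0\|A(c+s)\|\le1$ for all $c\in[-1,1]$. Apply Lemma \ref{LemPart} to the family $\Delta,b_1,\dots,b_m$ with $R=1$. The number of intervals is moderate. On each of them put $t=c+hs$, $|s|\le\frac12$. If $h\le h_0$, then $\|hA(c+hs)\|\le1$, and Lemma \ref{LemSlow} with a moderate $N$ gives the required representation.

Consider a regular interval, and put $\alpha_j(s)=h^j(b_j/\Delta)(c+hs)$. By \eqref{regular} and \eqref{trace},
\begin{equation}\label{alpha}
\|\alpha_j-\alpha_j(0)\|\le4\delta|\alpha_j(0)|,\qquad|\alpha_1(0)|\le\delta .
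\end{equation}
Let $\mu\ge1$ be the least power of two such that $|\alpha_j(0)|\le\mu^j$ for all $j$. The substitution $y=Sz$ with
\[
S(s)=V(c+hs)\diag\bigl(1,h/\mu,\dots,(h/\mu)^{m-1}\bigr)
\]
leads to the system $dz/ds=B(s)z$, where
\begin{equation}\label{sheared}
B=\mu\,\mathcal C\Bigl(\frac{\alpha_1}{\mu},\dots,\frac{\alpha_m}{\mu^m}\Bigr),\qquad
\|B\|\le3\mu,\qquad\|B-B(0)\|\le4\delta\mu .
\end{equation}
The midpoint $c$ has moderate length. Therefore $\Delta(c)$ is a nonzero rational number of moderate length, and $\log(1/|\Delta|)$ has a moderate upper bound on the interval. It follows that there is a moderate $M$, the same for all regular intervals, such that
\begin{equation}\label{bounds}
\mu,\quad 1/h,\quad|S(s)|,\quad|S(s)^{-1}|\ \le\ 2^M,\qquad|s|\le\tfrac12 .
\end{equation}

\emph{Step 4. Splitting.} Let $N$ be an integer, to be chosen below. We construct a representation of $dz/ds=Bz$ with defect $C\mu2^{-N}$. If $\mu\le10N/\gamma_0$, it is given by Lemma \ref{LemSlow} with $K=3\mu$.

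Suppose that $\mu>10N/\gamma_0$. By the minimality of $\mu$ and by \eqref{alpha}, the matrix $Q=B(0)/\mu$ belongs to $\mathcal K$. By an approximate test of \eqref{table} we select a triple with $|U^{-1}QU-\Gamma|\le\gamma/20$. Then \eqref{sheared} and the choice of $\delta$ give
\[
U^{-1}BU=\mu\Gamma+W,\qquad\|W\|\le\mu\gamma/10 .
\]
Lemma \ref{LemSplit} applies with $B_0=\mu\Gamma$ and $g=\mu\gamma$. It gives $T$ and $D=\diag(D_1,D_2)$. The blocks $D_1$, $D_2$ are rational polynomial matrices of dimension less than $m$, and their length is polynomial in $L$ and $N$. By the induction hypothesis the corresponding systems have representations $P_1e^{\Phi_1}$ and $P_2e^{\Phi_2}$ with defect $2^{-N}$. On the common refinement of their partitions, restricted to $|s|\le\frac12$, put
\[
Z=UT\diag(P_1,P_2)\,e^{\diag(\Phi_1,\Phi_2)} .
\]
By \eqref{gauge} and \eqref{split}, its defect for $B$ is at most $C\mu2^{-N}$.

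In both cases we multiply by $S$ and return to the variable $t$. By \eqref{gauge} and \eqref{bounds} we obtain a representation of \eqref{system} on the interval, with defect at most $C2^{4M-N}$. The number $M$ does not depend on $N$, so we can take $N=4M+p+C$, which is moderate. Then the size and the time are moderate on each of the moderately many intervals.
\end{proof}

\begin{corollary}\label{CorAnalytic}
Fix $m$, $\sigma\ge1$ and $C_0\ge1$. There is a constant $c$ with the following property. Let $\Lambda\ge2$, $0<\varepsilon\le\frac12$ and
\begin{equation}\label{Gevrey}
|A^{(k)}(t)|\le\Lambda C_0^k\,k!^{\sigma},\qquad t\in[-1,1],\quad k=0,1,\dots
\end{equation}
Then \eqref{system} has a representation with defect $\varepsilon$ and size at most $M=(\log_2(\Lambda/\varepsilon))^c$. It is computed in time $M$ from at most $M$ Taylor coefficients of $A$, each known to $M$ digits.
\end{corollary}

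The case $\sigma=1$ is that of matrices analytic in a fixed neighbourhood of $[-1,1]$.

\begin{proof}
Let $N=\lceil\log_2(4\Lambda/\varepsilon)\rceil$. Divide $[-1,1]$ into $O(N^{\sigma-1})$ intervals of length at most $N^{1-\sigma}/(2C_0)$. On each of them $A$ differs from its Taylor polynomial of degree $N-1$ by at most $\Lambda2^{-N}\le\varepsilon/4$. Rescale the interval to $[-1,1]$, round the coefficients, and apply Theorem \ref{ThMain}.
\end{proof}

\begin{remark}
A condition like \eqref{Gevrey} is needed even for $m=1$. Consider $y'=i\Lambda a(t)y$ with $\|a\|_{C^k}\le1$. Given any $J$ points, there is such an $a\ge0$ which vanishes near these points and has $\int a\ge c_kJ^{-k}$. Therefore, for large $\Lambda$, a deterministic method which samples $a$ and its derivatives needs a number of points of order at least $\Lambda^{1/k}$ even to find the sign of $\re(y(1)/y(-1))$.
\end{remark}

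\begin{remark}
The eigenvalues of $A(t)$ cannot replace the cyclic vector in the proof. Let $O(t)$ be the rotation of the plane by the angle $t$, and let $A=O\left(\begin{smallmatrix}0&\Lambda\\0&0\end{smallmatrix}\right)O^{-1}$. This matrix is nilpotent for every $t$. The substitution $y=Oz$ shows that the solutions oscillate with frequency $\sqrt{\Lambda+1}$.
\end{remark}

\section{Hermitian and skew-Hermitian systems}

The exponent $c_m$ grows with $m$ because each block is partitioned anew. For Hermitian matrices one partition is enough.

\begin{theorem}\label{ThHerm}
Let $A=\zeta H$, where $\zeta\in\{1,i\}$ and $H(t)$ is Hermitian for real $t$. Then Theorem \ref{ThMain} holds with one algorithm for all $m$ and with an exponent independent of $m$.
\end{theorem}

\begin{proof}
Now $C$ denotes absolute constants, and moderate means bounded by an absolute polynomial in $L$. Recall that $m\le L$.

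Let $\mathcal D(t)$ be the discriminant of the characteristic polynomial of $H(t)$. The discriminant for $H(0)+\theta\diag(1,\dots,m)$ is a polynomial in $\theta$ of degree exactly $m(m-1)$. So it is nonzero at one of the points $\theta=j2^{-p-1}m^{-3}$, $0\le j\le m^2$. At the cost of a defect $2^{-p-1}$ we may thus assume that $\mathcal D\not\equiv0$. The polynomial $\mathcal D$ has moderate length and is computed exactly.

Choose $h_0$ as in the previous proof. Apply Lemma \ref{LemPart} to $\mathcal D$, with $\delta=\frac12$ and a moderate $R$ specified below. Intervals with $h\le h_0$ are treated as before.

On a regular interval put $t=c+hs$. In the disc $|s|\le R$ we have $|t|\le2$ and $|\mathcal D|\ge|\mathcal D(c)|/2>0$. Hence the eigenvalues $\lambda_j(s)$ of $H$ are simple and holomorphic there, and so are the projections
\[
\Pi_j=\prod_{k\ne j}\frac{H-\lambda_k}{\lambda_j-\lambda_k} .
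\]
The number $\mathcal D(c)$ is nonzero and has moderate length, with a bound independent of $R$. Since $\mathcal D=\prod_{j<k}(\lambda_j-\lambda_k)^2$, there is a moderate $M\ge1$, independent of $R$, such that
\[
1/h,\quad|\lambda_j|,\quad|\lambda_j-\lambda_k|^{\pm1},\quad|\Pi_j|_2\ \le\ 2^M,\qquad|s|\le R,\quad j\ne k .
\]

We draw two conclusions from these bounds. First, the real part of $\log(\lambda_j-\lambda_k)$ is bounded by $M$ in the disc. So its Taylor coefficient of order $\nu\ge1$ is at most $4MR^{-\nu}$ in modulus.

Second, the function $\log|\Pi_j|_2$ is subharmonic, does not exceed $M$, and vanishes for real $s$, because $H$ is Hermitian there. The two-constants theorem in the two half-discs gives $\log|\Pi_j(s)|_2\le CM|s|/R$. Thus $|\Pi_j|_2\le C$ for $|s|\le R/M$, and the Taylor coefficient of $\Pi_j$ of order $\nu$ has Euclidean norm at most $C(M/R)^\nu$.

Let $U$ be a unitary matrix whose columns $e_j$ are eigenvectors of $H(c)$, and let $S(s)$ have the columns $\Pi_j(s)e_j$. Take $R=CmM$ with a sufficiently large $C$. Then the two conclusions give
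\begin{equation}\label{Herm}
\Bigl\|\frac{\lambda_j-\lambda_k}{\lambda_j(0)-\lambda_k(0)}-1\Bigr\|\le\frac14,\qquad
\|U^{-1}S-I\|\le\frac12,\qquad\|U^{-1}S'\|\le\frac12 .
\end{equation}
The substitution $y=Sz$ leads to $dz/ds=(B_0+W)z$ with
\[
B_0=\zeta h\diag(\lambda_1,\dots,\lambda_m),\qquad W=-S^{-1}S',\qquad\|W\|\le1 .
\]

Let $g=10N$. Number the real values $h\lambda_j(0)$ increasingly. Divide them into consecutive groups so that the gaps between groups are at least $2g$, and the gaps between neighbours within a group are at most $3g$. Approximate values suffice for this.

The operator $\mathcal S$ of Lemma \ref{LemSplit} multiplies the entry $X_{jk}$ by $\zeta h(\lambda_j-\lambda_k)$ modulo $s^N$. For $j$, $k$ in different groups, the reciprocal of this factor has norm at most $1/g$ by \eqref{Herm}. So the lemma applies and gives $T$ and $D$. By \eqref{Herm} again, each block of $D$ is the sum of a scalar polynomial and of a polynomial matrix of norm at most $Cmg$. We put the antiderivative of the scalar part into $\Phi$, and treat the remainder by Lemma \ref{LemSlow}. No further splitting is needed.

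Multiply the resulting representation by $T$ and by a rational approximation of $\pi_{N+1}S$, and return to the variable $t$. By \eqref{tail} and \eqref{gauge} the defect is at most $N2^{M'-N}$, where $M'$ is moderate and independent of $N$. So a moderate $N$ suffices.

It remains to compute the Taylor coefficients of $\lambda_j$ and $S$ up to order $N$. The numbers $\lambda_j(0)$ are simple real roots of a rational polynomial. The higher coefficients are found successively from the characteristic equation. Each step uses a moderate number of arithmetic operations and one division by $\prod_{k\ne j}(\lambda_j(0)-\lambda_k(0))$, whose modulus is at least $2^{-mM}$. The projections are given by the formula above, and $e_j$ is obtained by normalizing a column of $\Pi_j(0)$ of norm at least $\frac12m^{-1/2}$. The magnitudes of all intermediate numbers have moderate logarithms, so a moderate number of digits is lost in all.
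\end{proof}

\begin{remark}
We do not know whether the cost can be made polynomial in $m$ for arbitrary matrices $A$.
\end{remark}

\section{Solution of boundary value problems}

Let $[a,b]\subset[-1,1]$, and let $A$ be bounded and measurable. Consider the problem
\begin{equation}\label{BVP}
y'=Ay+f,\qquad B_ay(a)+B_by(b)=\beta
\end{equation}
with rational matrices $B_a$, $B_b$. We say that its \emph{condition number} is at most $\kappa$, $\kappa\ge1$, if it is uniquely solvable for all $f\in L_1$ and $\beta$, and
\[
\sup|y|\le\kappa\Bigl(|\beta|+\int_a^b|f|\,dt\Bigr).
\]
Let $Y$ be the fundamental matrix with $Y(a)=I$. The characteristic determinant and the Green function are
\begin{gather*}
\chi=\det\bigl(B_a+B_bY(b)\bigr),\\
G(t,s)=Y(t)\Bigl[\mathbf 1_{s<t}I-\bigl(B_a+B_bY(b)\bigr)^{-1}B_bY(b)\Bigr]Y(s)^{-1},
\end{gather*}
and $|G|\le\kappa$. If $A$ depends on a parameter and a dot denotes the derivative in it, then $\dot Y(b)=Y(b)\int_a^bY^{-1}\dot AY\,dt$. Hence
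\begin{equation}\label{variation}
\dot\chi/\chi=-\int_a^b\tr\bigl(G(t,t+0)\dot A(t)\bigr)\,dt .
\end{equation}

The exponentials in a representation can be extremely large or small. The following argument, which is the usual one for multiple shooting \cite{AMR}, shows that this does no harm.

\begin{theorem}\label{ThBVP}
Let the condition number of \eqref{BVP} be at most $\kappa$, and let a representation of size $M$ with defect $\varepsilon\le1/(4\kappa)$ be given. Let $f=0$, and let $\beta$ with $|\beta|\le1$ and $t\in[a,b]$ be rational. Then $y(t)$ can be computed with error at most $5\kappa^2\varepsilon$, and $\log\chi$ can be computed modulo $2\pi i$ with error at most $5m\kappa\varepsilon$. The time is polynomial in $M$, $\log(\kappa/\varepsilon)$ and the length of $B_a$, $B_b$, $\beta$, $t$.
\end{theorem}

\begin{proof}
Put $\widetilde A=(P'+P\Phi')P^{-1}$, so that $|\widetilde A-A|\le\varepsilon$. By a Neumann series, the problems with the matrices $A+\theta(\widetilde A-A)$, $0\le\theta\le1$, have condition numbers at most $2\kappa$. So passing from $A$ to $\widetilde A$ changes $y$ by at most $4\kappa^2\varepsilon$. By \eqref{variation} it changes $\log\chi$ by at most $4m\kappa\varepsilon$. It remains to solve the problem for $\widetilde A$.

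Let the pieces be $[t_{k-1},t_k]$, $k=1,\dots,J$, with the fundamental matrices $Z_k=P_ke^{\Phi_k}$. Add a constant to each diagonal entry $\phi$ of $\Phi_k$ so that the maximum of $\re\phi$ on the piece lies in $[-1,0]$. The solution equals $Z_kc_k$ on the $k$-th piece, where
\[
B_aZ_1(a)c_1+B_bZ_J(b)c_J=\beta,\qquad Z_{k+1}(t_k)c_{k+1}-Z_k(t_k)c_k=d_k\quad(k<J),
\]
with all $d_k=0$. Let $\mathcal Z$ be the matrix of this system. Its entries have polynomially many digits before the point, and they can be evaluated to any absolute accuracy in polynomial time.

For arbitrary $d_k$ the system describes a solution $y$ with jumps $d_k$ at the points $t_k$. The Green function bounds it by $2\kappa(|\beta|+\sum|d_k|)$. Evaluate each component of $e^{\Phi_k}c_k=P_k^{-1}y$ at the point where its exponential is largest. This gives $|c_k|\le e2^M\sup|y|$. Therefore
\[
|\mathcal Z^{-1}|\le2e\kappa J2^M .
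\]
Consequently, if the entries of $\mathcal Z$ are rounded to polynomially many digits after the point, exact linear algebra gives the $c_k$ and $\log\det\mathcal Z$ with the required accuracy. Finally, block elimination gives
\[
\det\mathcal Z=\widetilde\chi\,\prod_{k=1}^J\det P_k(t_{k-1})\,e^{\tr\Phi_k(t_{k-1})},
\]
where $\widetilde\chi$ is the characteristic determinant for $\widetilde A$. This yields $\log\widetilde\chi$ modulo $2\pi i$.
\end{proof}

\begin{corollary}\label{CorBVP}
\textup{(i)} Under the hypotheses of Corollary \ref{CorAnalytic}, let \eqref{BVP} with $f=0$, $|\beta|\le1$ have condition number at most a given $\kappa$. Then $y(t)$ can be computed with error $\varepsilon$ in time polynomial in $\log(\Lambda\kappa/\varepsilon)$ and in the length of $B_a$, $B_b$, $\beta$, $t$.

\textup{(ii)} Let $H$ be a rational polynomial matrix of any dimension, Hermitian for real $t$. The propagator of $iy'=H(t)y$ from $t=-1$ to $t=1$ can be computed with error $2^{-p}$ in time polynomial in $p$ and in the length of $H$.
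\end{corollary}

\begin{proof}
Combine Theorem \ref{ThBVP} with Corollary \ref{CorAnalytic} and with Theorem \ref{ThHerm}, respectively. In (ii) take $B_a=I$ and $B_b=0$. The evolution is unitary, so $\kappa\le\sqrt m$.
\end{proof}

\section{Solution of spectral problems}

We return to \eqref{Bessel}, and allow $k$ coupled equations. Thus $u(x)\in\mathbb C^k$ and $l=\diag(l_1,\dots,l_k)$ with rational $l_j\ge-\frac12$. Let $xq(x)$ and $r(x)$ be rational polynomial matrices, Hermitian for real $x$. This includes Coulomb potentials. Let $\Lambda$ be an integer such that on $[0,1]$
\[
-\Lambda\le xq(x)\le\Lambda,\qquad\Lambda^{-1}\le r(x)\le\Lambda .
\]
Put $\partial_lu=u'-x^{-1}(l+1)u$ and
\[
a_0[u]=\int_0^1|\partial_lu|_2^2\,dx,\qquad a[u]=a_0[u]+\int_0^1(qu,u)\,dx,\qquad b[u]=\int_0^1(ru,u)\,dx .
\]
Let $\mathcal H$ be the space of locally absolutely continuous functions on $(0,1]$ with $u(1)=0$ and $a_0[u]<\infty$. The eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the form $a$ relative to $b$ on $\mathcal H$ are the values of $\omega^2$ for \eqref{Bessel} with the Dirichlet condition at $x=1$ and the Friedrichs condition at the origin. For $k=1$ the latter selects the regular solution $u\sim x^{l+1}$.

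\begin{theorem}\label{ThEig}
For fixed $k$, the eigenvalue $\lambda_n$ can be computed with absolute error $2^{-p}$ in time polynomial in $p$, $\log n$, $\log\Lambda$ and the length of $l$, $xq$ and $r$.
\end{theorem}

\begin{proof}
Moderate now means bounded by a polynomial in the listed quantities, depending only on $k$. Put $\varepsilon=2^{-p-2}$.

\emph{Step 1. Removal of the singular endpoint.} For $u\in\mathcal H$ we have $u(x)=-\int_x^1(x/t)^{l+1}\partial_lu(t)\,dt$. Since $2l_j+2\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pointwise}
|u(x)|_2^2\le x\log(1/x)\,a_0[u]\le a_0[u],\qquad\int_0^{x_0}\frac{|u|_2^2}{x}\,dx\le2\sqrt{x_0}\,a_0[u] .
\end{equation}
So the interval $(0,(4\Lambda)^{-2})$ contributes at most $a_0[u]/2$ to $\int|(qu,u)|$. On the rest of $(0,1]$ we have $q\ge-16\Lambda^4r$. Replace $q$ by $q+16\Lambda^4r$, which shifts the eigenvalues by a known number, and enlarge $\Lambda$ accordingly. Then $a\ge a_0/2$.

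Let $x_0\le\frac12$ be a power of two. Let $a^*$, $b^*$ be the forms obtained by replacing $q$ and $r$ by zero on $(0,x_0)$. Again $a^*\ge a_0/2$, and \eqref{pointwise} gives
\[
\Bigl|\frac{b[u]}{a[u]}-\frac{b^*[u]}{a^*[u]}\Bigr|\le10\Lambda^2\sqrt{x_0} .
\]
Let $1/\lambda_j^*$ be the nonzero eigenvalues of $b^*$ relative to $a^*$. By the minimax principle, $|1/\lambda_n-1/\lambda_n^*|\le10\Lambda^2\sqrt{x_0}$. Test functions supported in $[\frac12,1]$ show that
\[
\lambda_n,\ \lambda_n^*\le\Omega:=80\Lambda\bigl(n^2+(l_1+1)^2+\Lambda\bigr).
\]
Hence we can choose $x_0$, with $\log(1/x_0)$ moderate, so that $|\lambda_n-\lambda_n^*|\le\varepsilon$. For an $a^*$-orthonormal system $w_j$, Bessel's inequality and \eqref{pointwise} give $\sum|w_j(x)|_2^2\le2k$. Therefore
\begin{equation}\label{sum}
\sum_j1/\lambda_j^*\le\Theta:=2k\Lambda .
\end{equation}

\emph{Step 2. The characteristic determinant.} The eigenfunctions of the modified problem satisfy $\partial_lu=0$ on $(0,x_0)$. So the $\lambda_j^*$ are the eigenvalues $z$ of the following regular problem for $y=(u,v)$ on $[x_0,1]$, with $f=0$:
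\begin{equation}\label{first}
y'=Ay+f,\quad A=\begin{pmatrix}(l+1)/x&I\\q-zr&-(l+1)/x\end{pmatrix},\quad v(x_0)=0,\quad u(1)=0 .
\end{equation}
From now on the forms are taken over $[x_0,1]$.

We estimate the condition number for $\im z>0$. Let first $f=(f_1,f_2)$ be bounded. Integration by parts gives, for all $\varphi\in H^1$ with $\varphi(1)=0$,
\begin{equation}\label{weak}
a^*[u,\varphi]-zb^*[u,\varphi]=\int_{x_0}^1\bigl((f_1,\partial_l\varphi)-(f_2,\varphi)\bigr)\,dx .
\end{equation}
The right-hand side is at most $C\sup|f|\,a^*[\varphi]^{1/2}$ in modulus. Also $|1-z/\lambda_j^*|^{-1}\le1+|z|/\im z$. Expanding in eigenfunctions and using \eqref{pointwise}, we get
\[
\sup|u|\le C(1+|z|/\im z)\sup|f| .
\]
Next, $(x^{l+1}v)'=x^{l+1}((q-zr)u+f_2)$ gives $\sup|v|\le\sup|(q-zr)u+f_2|$.

For $f\in L_1$ and inhomogeneous boundary data $\beta$, subtract from $y$ the antiderivative $w$ of $f$ which satisfies the boundary conditions. This reduces the problem to the previous case, with right-hand side $Aw$, where $\sup|w|\le|\beta|+\int|f|$. We conclude that $\log\kappa$ has an explicit moderate bound whenever $z$ is rational, of moderate length, and $\im z>0$.

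On each of the moderately many intervals $[2^{-j-1},2^{-j}]\subset[x_0,1]$, the Taylor series of $1/x$ about the midpoint converges like $3^{-\nu}$. So $A$ can be replaced there by a polynomial of moderate length, with any moderate number of correct digits. Theorems \ref{ThMain} and \ref{ThBVP}, with $m=2k$, now give the following.
\begin{quote}
$(*)$ For rational $z$ of moderate length with $\im z>0$, the value $\log\chi(z)$ for \eqref{first} can be computed modulo $2\pi i$ to any moderate number of digits in moderate time.
\end{quote}

Let $u_j$ be $b^*$-orthonormal eigenfunctions. By \eqref{weak} and Mercer's theorem, the upper right block of $G(x,s)$ is $-\sum_ju_j(x)u_j(s)^*/(\lambda_j^*-z)$. So \eqref{variation} gives $\chi'/\chi=-\sum_j(\lambda_j^*-z)^{-1}$. Thus, in the upper half-plane, $\log\chi$ differs by a constant from
\[
F(z)=\sum_j\log(1-z/\lambda_j^*),
\]
where the principal branches are taken. By \eqref{sum},
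\begin{equation}\label{Fprime}
|F'(z)|\le\Theta\,(1+|z|/\im z).
\end{equation}

\emph{Step 3. Counting eigenvalues.} Let $\mathcal N(\lambda)$ be the number of $\lambda_j^*\le\lambda$. For $0\le\lambda\le\Omega$ put
\[
\eta=\frac{\varepsilon}{4\Theta(\Omega+1)},\qquad\nu(\lambda)=-\frac1\pi\im F(\lambda+i\eta)=\frac1\pi\sum_j\theta_j,
\]
where $\theta_j=-\arg(\lambda_j^*-\lambda-i\eta)\in(0,\pi)$. The bound $\eta(\lambda+\varepsilon)/(\varepsilon\lambda_j^*)$ holds for $\theta_j$ if $\lambda_j^*>\lambda+\varepsilon$, and for $\pi-\theta_j$ if $\lambda_j^*\le\lambda-\varepsilon$. By \eqref{sum} these bounds add up to at most $\frac14$. Hence
\[
\mathcal N(\lambda-\varepsilon)-\tfrac1{12}\le\nu(\lambda)\le\mathcal N(\lambda+\varepsilon)+\tfrac1{12} .
\]
Suppose that $\nu(\lambda)$ is computed with error at most $\frac14$. If the result exceeds $n-\frac12$, then $\lambda_n^*\le\lambda+\varepsilon$. Otherwise $\lambda_n^*>\lambda-\varepsilon$. So a moderate number of bisections of $[0,\Omega]$ gives $\lambda_n^*$ with error $2\varepsilon$, and $\lambda_n$ with error $3\varepsilon<2^{-p}$.

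\emph{Step 4. The branch of the logarithm.} It remains to compute $F(\lambda+i\eta)$ itself, since $(*)$ gives its increments only modulo $2\pi i$. We have $|F(i\eta)|\le\Theta\eta<1/100$. Integrate $F'$ along the broken line with vertices $i\eta$, $i\Omega$, $\lambda+i\Omega$, $\lambda+i\eta$. Cut this line into $O(\log(\Omega/\eta))$ segments, each of length at most $d/8$, where $d$ is the distance of the segment from the real axis.

By \eqref{Fprime}, $|F'|\le2^M$ within distance $d/2$ of each segment, with a moderate $M$. By Cauchy's estimates, interpolation of $F'$ at $N$ equally spaced points of a segment has error at most $2^M4^{-N}$. So the Newton--Cotes rule with a moderate $N$ is accurate enough. Its weights have moderate length, so the values of $F'$ are needed to a moderate number of digits.

These values are supplied by the quotients $(F(z+\tau)-F(z))/\tau$ with $\tau>0$ and $\log(1/\tau)$ moderate, whose error is $O(\tau2^M/\eta)$. For $\tau<2^{-M}$ the numerator has modulus less than $1$. It is therefore determined by its value modulo $2\pi i$, which is known from $(*)$.
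\end{proof}

\begin{remark}
Suppose that $xq$ and $r$ are not polynomials, but are analytic and bounded by $\Lambda$ in a fixed neighbourhood of $[0,1]$. They can be approximated within $\delta$ by Hermitian polynomials of degree $O(\log(\Lambda/\delta))$. By the minimax argument of Step 1, this changes $\lambda_n$ by at most $\delta$ times a polynomial in $\Lambda$, $n$ and $l_1$. So the theorem holds for such coefficients, once these approximations are given.

In particular it applies to every eigenvalue of the Dirichlet problem $-\Delta U+q(|x|)U=\lambda r(|x|)U$ in a ball, specified by its angular and radial quantum numbers. The potential may be large and have many wells, and the eigenvalues may be exponentially close to each other.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} F. J. Agocs and A. H. Barnett, An adaptive spectral method for oscillatory second-order linear ODEs with frequency-independent cost, SIAM J. Numer. Anal. 62 (2024).

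\bibitem{AMR} U. M. Ascher, R. M. M. Mattheij and R. D. Russell, Numerical Solution of Boundary Value Problems for Ordinary Differential Equations, SIAM, 1995.

\bibitem{AuB} M. Aubry and J. Bremer, The Levin approach to the numerical calculation of phase functions, preprint, 2023.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, Algorithms in Real Algebraic Geometry, 2nd ed., Springer, 2006.

\bibitem{Bremer18} J. Bremer, On the numerical solution of second order ordinary differential equations in the high-frequency regime, Appl. Comput. Harmon. Anal. 44 (2018).

\bibitem{Bremer23} J. Bremer, Phase function methods for second order linear ordinary differential equations with turning points, Appl. Comput. Harmon. Anal. 65 (2023).

\bibitem{BR} J. Bremer and V. Rokhlin, Improved estimates for nonoscillatory phase functions, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem{Brent} R. P. Brent, Fast multiple-precision evaluation of elementary functions, J. ACM 23 (1976).

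\bibitem{CSB} S. Chen, K. Serkh and J. Bremer, On the adaptive Levin method, Numer. Math. 156 (2024).

\bibitem{vdH} J. van der Hoeven, Fast evaluation of holonomic functions, Theoret. Comput. Sci. 210 (1999).

\bibitem{HB} T. Hu and J. Bremer, A frequency-independent solver for systems of first order linear ordinary differential equations, preprint, 2023.

\bibitem{JL} T. Jahnke and C. Lubich, Numerical integrators for quantum dynamics close to the adiabatic limit, Numer. Math. 94 (2003).

\bibitem{Katz} N. M. Katz, A simple algorithm for cyclic vectors, Amer. J. Math. 109 (1987).

\bibitem{Kedlaya} K. S. Kedlaya, $p$-adic Differential Equations, Cambridge University Press, 2010.

\bibitem{KNT} V. V. Kravchenko, L. J. Navarro and S. M. Torba, Representation of solutions to the one-dimensional Schr\"odinger equation in terms of Neumann series of Bessel functions, Appl. Math. Comput. 314 (2017).

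\bibitem{KT21} V. V. Kravchenko and S. M. Torba, Transmutation operators and a new representation for solutions of perturbed Bessel equations, Math. Methods Appl. Sci. 44 (2021); arXiv:2005.10403.

\bibitem{KT26} V. V. Kravchenko and S. M. Torba, Neumann series of Bessel functions for a quadratic Sturm--Liouville pencil, arXiv:2611.13419.

\bibitem{KTC} V. V. Kravchenko, S. M. Torba and R. Castillo-P\'erez, A Neumann series of Bessel functions representation for solutions of perturbed Bessel equations, Appl. Anal. 97 (2018); arXiv:1609.06679.

\bibitem{Levin} D. Levin, Procedures for computing one- and two-dimensional integrals of functions with rapid irregular oscillations, Math. Comp. 38 (1982).

\bibitem{MV} A. G. M\'arquez-Hern\'andez and V. A. Vicente-Ben\'itez, Neumann series of Bessel functions for the solutions of the Sturm--Liouville equation in impedance form and related boundary value problems, arXiv:2601.04513.

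\bibitem{Nenciu} G. Nenciu, Linear adiabatic theory. Exponential estimates, Comm. Math. Phys. 152 (1993).

\bibitem{Wasow} W. Wasow, Linear Turning Point Theory, Springer, 1985.

\end{thebibliography}

\end{document}
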